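\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{introtheorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{nota}[theorem]{Notation}
\newtheorem{constr}[theorem]{Construction}
\newtheorem{exa}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{introrem}[introtheorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\sS}{\mathcal S}
\newcommand{\sQ}{\mathcal Q}
\newcommand{\sO}{\mathcal O}
\newcommand{\sub}{\hookrightarrow}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{Rep}
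\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Real subrepresentations of quivers]{Schofield's theorem and the number of subrepresentations over the real numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Schofield's characterization of the dimension vectors of subrepresentations of a general quiver representation remains true over $\R$ for even dimension vectors, for every finite quiver. If the ambient dimension vector is even and the number of subrepresentations is finite, we determine the least possible number of real ones: it is the complex count for the halved dimension vectors, or zero if they cannot be halved. For acyclic quivers we also compute the quadratic count of subrepresentations in the Grothendieck-Witt ring of the base field.
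\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $Q$ be a finite quiver, possibly with loops and oriented cycles, and let $\la-,-\ra$ be its Euler form. For a field $k$ and dimension vectors $\alpha,\gamma$, we write $\alpha\sub_k\gamma$ if every representation of $Q$ over $k$ of dimension $\gamma$ has a subrepresentation of dimension $\alpha$.

In \cite{Schofield}, Schofield determined this relation for $k=\C$ by the recursion
\[
\alpha\sub_\C\alpha+\beta\quad\Longleftrightarrow\quad \la\alpha',\beta\ra\ge0\ \text{ for all }\alpha'\sub_\C\alpha.
\]
Crawley-Boevey \cite{CB} extended this to all algebraically closed fields. If $\la\alpha,\beta\ra=0$, a general complex representation of dimension $\alpha+\beta$ has a finite number $N(\alpha,\beta)$ of subrepresentations of dimension $\alpha$. This number is expressed as a Chern number in \cite{CB}, and as the dimension of a space of semi-invariants by Derksen, Schofield and Weyman \cite{DSW}. For star-shaped quivers one recovers the Littlewood-Richardson coefficients.

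Both results break down over $\R$. For the quiver with two vertices and $t$ parallel arrows, the relation $(1,n-1)\sub_k(m,n)$ says that every bilinear map $k^m\times k^n\to k^t$ vanishes on a pair of non-zero vectors. Over $\C$ this holds for all $t\le m+n-2$, but the multiplication of quaternions is a real counterexample with $m=n=t=4$. Moreover, the number of real subrepresentations varies from one open set of real representations to another. One is thus led to two questions: for which dimension vectors does a real subrepresentation always exist, and how many must there be?

Call a dimension vector {\em even} if all its entries are even. For such vectors, the first question has the following answer.

\begin{introtheorem}\label{thm:Existence}
Let $Q$ be a finite quiver and let $\alpha,\beta$ be even dimension vectors. Then $\alpha\sub_\R\alpha+\beta$ if and only if $\alpha\sub_\C\alpha+\beta$. In this case, for every real representation $V$ of dimension $\alpha+\beta$, the space $\Gr_\alpha(V)$ of real subrepresentations of dimension $\alpha$ satisfies
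\[
H^{4j}(\Gr_\alpha(V),\Q)\neq0\quad\text{for } 0\le 4j\le\la\alpha,\beta\ra.
\]
\end{introtheorem}

No genericity of $V$ is required. Theorem~\ref{thm:General} below is a stronger statement, in which only $\alpha$ is even and the ambient dimension vector is arbitrary.

For the second question, suppose that $\la\alpha,\beta\ra=0$, and set
\[
\bar N(\alpha,\beta):=\begin{cases}N(\alpha/2,\beta/2)&\text{if $\alpha$ and $\beta$ are even,}\\ 0&\text{otherwise.}\end{cases}
\]
We call a representation $V$ {\em $\alpha$-regular} if $\Ext(S,V/S)=0$ for all $S\in\Gr_\alpha(V)$. The $\alpha$-regular real representations form a dense open set, on which the number of points of $\Gr_\alpha(V)$ is finite and locally constant.

\begin{introtheorem}\label{thm:Minimum}
Let $Q$ be a finite quiver, and let $\alpha,\beta$ be dimension vectors such that $\la\alpha,\beta\ra=0$ and $\alpha+\beta$ is even. Then
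\[
\min_V\#\Gr_\alpha(V)=\bar N(\alpha,\beta),
\]
where $V$ runs over the $\alpha$-regular real representations of dimension $\alpha+\beta$.
\end{introtheorem}

In particular, under these hypotheses, $\alpha\sub_\R\alpha+\beta$ holds if and only if $\alpha\sub_\C\alpha+\beta$ and $\alpha$ is even.

Subrepresentations are the zeros of a section of a vector bundle $E$ on a product of Grassmannians. If $E$ is relatively orientable, they can be counted with values in the Grothendieck-Witt ring $\GW(k)$, in the sense of Kass-Wickelgren \cite{KW} and Bachmann-Wickelgren \cite{BW}. Let $H=\la1\ra+\la-1\ra$ be the hyperbolic form.

\begin{introtheorem}\label{thm:Quadratic}
Let $Q$ be a finite quiver without oriented cycles, and let $\alpha,\beta$ be dimension vectors with positive entries such that $\la\alpha,\beta\ra=0$. Suppose that $E$ is relatively orientable. Then for a suitable relative orientation defined over $\Z$, and for every field $k$ of characteristic $\neq2$, the Euler number of $E$ in $\GW(k)$ is
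\[
\bar N(\alpha,\beta)\cdot\la1\ra+\frac{N(\alpha,\beta)-\bar N(\alpha,\beta)}{2}\cdot H.
\]
\end{introtheorem}

The closest earlier results concern Schubert problems, which correspond to star-shaped quivers. Finashin-Kharlamov \cite{FK} use the analogy between Pontryagin classes on even real Grassmannians and Chern classes on complex Grassmannians to compute signed counts of real linear spaces. Feh\'er-Matszangosz \cite{FMHalving} explain this analogy by a circle action. They obtain the complex count of a Schubert problem as a lower bound for the number of real solutions of the doubled problem; see also \cite[Proposition 7.1]{Matszangosz}. For a family of problems with four subspaces, they determine all possible numbers of real solutions and translate the problem into the language of quivers \cite{FMReal}. The relation between real and halved complex counts, and the use of the circle action, are ideas that we take from these papers. For quadratic counts by localization in another setting, see Levine-Pauli \cite{LP}.

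The lower bounds are proved by torus localization. At a fixed point of a real Grassmannian the weights occur in opposite pairs, and the real fixed point sum becomes the complex fixed point sum for a framed quiver, evaluated at the squares of the weights. Schofield's theorem shows that this sum is positive. For the upper bound in Theorem~\ref{thm:Minimum}, we regard a general complex representation as a real one, and show that all its real subrepresentations of dimension $\alpha$ are complex.

\begin{introrem}
We do not determine $\sub_\R$ for all dimension vectors. By the example above, this would include the existence problem for non-singular real bilinear maps, which goes back to Hopf \cite{Hopf} and is still open; see \cite[Chapter 12]{Shapiro}. We also do not determine the minimum in Theorem~\ref{thm:Minimum} when $\alpha+\beta$ has odd entries.
\end{introrem}

\noindent{\bf Notation.} We let $I$ be the set of vertices of $Q$. A sum or product indexed by $i\to j$ runs over arrows, so that
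\[
\la\alpha,\beta\ra=\sum_{i\in I}\alpha_i\beta_i-\sum_{i\to j}\alpha_i\beta_j.
\]
If one of $i,j$ has been fixed, only the arrows with that tail, respectively head, are taken. We write $\Rep_k(\gamma)=\bigoplus_{i\to j}\Hom(k^{\gamma_i},k^{\gamma_j})$. Cohomology has rational coefficients, and all spaces carry the classical topology.

\section{Quiver Grassmannians}

\subsection{Schofield's theorem}
For representations $A,B$ of $Q$ over $k$, consider the linear map
\[
d_{A,B}:\bigoplus_{i\in I}\Hom(A_i,B_i)\to\bigoplus_{i\to j}\Hom(A_i,B_j),
\]
whose component at an arrow $f:i\to j$ is $(\phi_i)_i\mapsto B_f\phi_i-\phi_jA_f$. Its kernel is $\Hom(A,B)$ and its cokernel is $\Ext(A,B)$. Thus
\begin{equation}\label{eqn:EulerForm}
\dim\Hom(A,B)-\dim\Ext(A,B)=\la\dim A,\dim B\ra,
\end{equation}
and a surjection $B\to B'$ induces a surjection $\Ext(A,B)\to\Ext(A,B')$.

\begin{theorem}[{\cite[Theorems 3.3 and 5.4]{Schofield}}]\label{thm:Schofield}
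For dimension vectors $\alpha,\beta$, the following are equivalent.
\begin{enumerate}
\item $\alpha\sub_\C\alpha+\beta$.
\item $\Ext(A,B)=0$ for some $A\in\Rep_\C(\alpha)$ and $B\in\Rep_\C(\beta)$.
\item $\la\alpha',\beta\ra\ge0$ for all $\alpha'\sub_\C\alpha$.
\item $\la\alpha,\beta-\beta'\ra\ge0$ for all $\beta'\sub_\C\beta$.
\end{enumerate}
\end{theorem}

We need the following well-known consequence, which also underlies the saturation theorem of Derksen-Weyman \cite{DW}.

\begin{cor}\label{cor:Saturation}
We have $\alpha\sub_\C\alpha+\beta$ if and only if $2\alpha\sub_\C2\alpha+2\beta$.
\end{cor}

\begin{proof}
Condition (3) is unchanged if $\beta$ is doubled, and condition (4) is unchanged if $\alpha$ is doubled.
\end{proof}

\subsection{Subrepresentations as zeros of a section}
Fix $\alpha,\beta$ and let $\gamma=\alpha+\beta$. On the smooth projective $\Z$-scheme
\[
X=X_{\alpha,\beta}:=\prod_{i\in I}\Gr(\alpha_i,\gamma_i)
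\]
we have the tautological subbundles $\sS_i$, of rank $\alpha_i$, and quotient bundles $\sQ_i$, of rank $\beta_i$. The tangent bundle is $T_X=\bigoplus_i\Hom(\sS_i,\sQ_i)$. We set
\[
E=E_{\alpha,\beta}:=\bigoplus_{i\to j}\Hom(\sS_i,\sQ_j),
\]
so that $\rk T_X-\rk E=\la\alpha,\beta\ra$. Each $V\in\Rep_k(\gamma)$ defines a section $s_V$ of $E$ over $k$, whose zero set in $X(k)$ is $\Gr_\alpha(V)$.

\begin{lem}\label{lem:Regular}
Let $k=\R$ or $\C$.
\begin{enumerate}
\item $V\in\Rep_k(\gamma)$ is $\alpha$-regular if and only if $s_V$ is transverse to the zero section over $X(k)$.
\item The representations that are not $\alpha$-regular form a closed subset of measure zero in $\Rep_k(\gamma)$.
\item If $\la\alpha,\beta\ra=0$, then $\#\Gr_\alpha(V)$ is finite and locally constant on the set of $\alpha$-regular $V$. For $k=\C$ it equals $N(\alpha,\beta)=\int_{X(\C)}c_{top}(E)$.
\end{enumerate}
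\end{lem}

\begin{proof}
Take $S\in\Gr_\alpha(V)$ and choose complements to the $S_i$, so that
\[
V_f=\begin{pmatrix}A_f&C_f\\0&B_f\end{pmatrix}
\]
with $A=S$ and $B\cong V/S$. The points of $X(k)$ near $S$ are the graphs of maps $\phi_i:A_i\to B_i$. In these coordinates, the component of $s_V$ at $f:i\to j$ is $B_f\phi_i-\phi_jA_f-\phi_jC_f\phi_i$. The derivative of $s_V$ at $S$ is therefore $d_{S,V/S}$, which proves (1).

The sections $s_V$ span every fiber of $E$, so almost all of them are transverse to the zero section, by Sard's theorem. As $X(k)$ is compact, transversality is an open condition on $V$. This gives (2), and (3) follows from the implicit function theorem and compactness.
\end{proof}

\section{Localization on real Grassmannians}\label{sec:Loc}

We use the localization formula of Atiyah-Bott \cite{AB} and Berline-Vergne \cite{BV} in the following form. Let a compact torus $T$ act on a closed oriented manifold $M$ with finitely many fixed points. Then for $\xi\in H_T^{\dim M}(M)$,
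\begin{equation}\label{eqn:Loc}
\int_M\xi=\sum_{x\in M^T}\frac{\xi|_x}{e_T(T_xM)}
\end{equation}
in the fraction field of $H^*(BT)$, where $e_T$ is the equivariant Euler class.

\subsection{The torus action}\label{subsec:Torus}
Let $\tilde X\to X(\R)$ be the covering obtained by choosing an orientation of $S_i$ for each $i$ with $\alpha_i>0$, and let $D$ be its degree. Let $c_i=\lfloor\gamma_i/2\rfloor$ and write
\[
\R^{\gamma_i}=L_{i,1}\oplus\cdots\oplus L_{i,c_i}\oplus\R^{\gamma_i-2c_i},\qquad L_{i,p}=\C.
\]
The torus $T=\prod_i\SO(2)^{c_i}$ rotates the planes $L_{i,p}$ independently. It acts on $\tilde X$, and the bundles $\sS_i,\sQ_i$ are equivariant. We have $H^*(BT)=\Q[t_{i,p}]$, with $t_{i,p}=e_T(L_{i,p})$.

The non-zero summands of $\R^{\gamma_i}$ above are irreducible and pairwise non-isomorphic, so each $T$-stable subspace is a sum of some of them. In particular $X(\R)^T$ is finite. Since $T$ is connected, $\tilde X^T$ is the full inverse image of $X(\R)^T$.

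\subsection{Orientations and weights}

\begin{constr}\label{constr:Orient}
Let $A$ be an oriented Euclidean space of even dimension, and let $B$ be a real vector space. The metric on $A$ and a basis of $B$ give an isomorphism
\[
\Hom(A,B)\cong A\otimes B\cong A^{\oplus\dim B},
\]
which we use to orient $\Hom(A,B)$. A change of basis $g\in\GL(B)$ acts with determinant $\det(g)^{\dim A}>0$, so the orientation is independent of the basis. Reversing the orientation of $A$ multiplies it by $(-1)^{\dim B}$.
\end{constr}

\begin{lem}\label{lem:Weights}
Let $A$ be a unitary representation of $T$ with weights $x_1,\ldots,x_r$, given its complex orientation. Let $B$ be a real representation of $T$ of dimension $2s+\eta$, with $\eta\in\{0,1\}$, such that the weights of $B\otimes\C$ are $\pm y_1,\ldots,\pm y_s$ together with $\eta$ times the weight $0$. Then
\[
e_T(\Hom_\R(A,B))=\prod_{p=1}^r\Big(x_p^\eta\prod_{q=1}^s(x_p^2-y_q^2)\Big).
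\]
\end{lem}

\begin{proof}
The orientation of Construction~\ref{constr:Orient} is the complex orientation of $A\otimes_\R B=A\otimes_\C(B\otimes\C)$. This complex representation has the weights $x_p\pm y_q$, and in addition the weights $x_p$ if $\eta=1$.
\end{proof}

\subsection{Comparison with a complex integral}
In this subsection $\alpha$ is even and $\beta$ is arbitrary.

\begin{nota}\label{nota:Tau}
Write $\alpha=2a$ and $\beta=2b+\eta$, with $\eta_i\in\{0,1\}$. For each vertex $i$, define $\tau_i\in\Z$ and $m_i\in\{0,1\}$ by
\[
\beta_i-\sum_{i\to j}\beta_j=2\tau_i+m_i.
\]
For a dimension vector $a'$, put $\tau(a')=\sum_i\tau_ia'_i$. Finally, let
\[
u_i:=b_i-\sum_{i\to j}b_j-\tau_i.
\]
\end{nota}

It follows directly from the definitions that
\begin{equation}\label{eqn:u}
2u_i=m_i+\sum_{i\to j}\eta_j-\eta_i,\qquad \tau(a')=\la a',b\ra-\sum_iu_ia_i'.
\end{equation}
The first identity gives $2u_i\ge-1$, so $u_i\ge0$.

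On $\tilde X$ we consider the real bundle and the cohomology class
\[
E':=E_{\alpha,\beta}\oplus\bigoplus_i\Hom(\sS_i,\R^{m_i}),\qquad \omega:=\sum_ip_1(\sS_i),
\]
where $p_1$ is the first Pontryagin class. We orient $E'$ and $\tilde X$ by Construction~\ref{constr:Orient}. On the complex manifold $Y:=X_{a,b}(\C)$ we consider
\[
F:=E_{a,b}\oplus\bigoplus_i\Hom(\sS_i,\C^{u_i}),\qquad h:=\sum_ic_1(\sS_i^\vee).
\]
The class $h$ is ample. With $d:=\tau(a)$, we have
\[
\dim_\R\tilde X-\rk_\R E'=4d,\qquad \dim_\C Y-\rk_\C F=d.
\]

\begin{prop}\label{prop:Halving}
The orientation of $T_{\tilde X}\oplus E'$ is invariant under the covering transformations of $\tilde X\to X(\R)$. If $d\ge0$, then
\[
\frac1D\int_{\tilde X}e(E')\,\omega^d=\int_Yc_{top}(F)\,h^d.
\]
\end{prop}

\begin{proof}
Reversing the orientation of $S_i$ multiplies the orientation of the tangent space by $(-1)^{\eta_i}$, and that of the fiber of $E'$ by $(-1)^{m_i+\sum_{i\to j}\eta_j}$. These signs agree by \eqref{eqn:u}, which proves the first assertion. Consequently, the $D$ points of $\tilde X$ over a point of $X(\R)^T$ contribute equally to \eqref{eqn:Loc}.

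Since $\alpha_i$ is even, the points of $X(\R)^T$ are given by $S_i=\bigoplus_{p\in J_i}L_{i,p}$, where $J=(J_i)_i$ runs over the families of subsets $J_i\subset\{1,\ldots,c_i\}$ with $a_i$ elements. Here $c_i=a_i+b_i$. For variables $z_{i,p}$, put
\[
R^J_{ij}(z)=\prod_{p\in J_i}\prod_{q\notin J_j}(z_{i,p}-z_{j,q}).
\]
Give each $S_i$ its complex orientation. By Lemma~\ref{lem:Weights},
\begin{align*}
e_T(E')|_J&=\prod_{i\to j}R^J_{ij}(t^2)\cdot\prod_i\prod_{p\in J_i}t_{i,p}^{\,m_i+\sum_{i\to j}\eta_j},\\
e_T(T_{\tilde X})|_J&=\prod_iR^J_{ii}(t^2)\cdot\prod_i\prod_{p\in J_i}t_{i,p}^{\,\eta_i}.
\end{align*}
The equivariant version of $\omega$ restricts to $\sum_i\sum_{p\in J_i}t_{i,p}^2$. By \eqref{eqn:Loc} and \eqref{eqn:u}, the left-hand side of the asserted identity is thus the value at $z_{i,p}=t_{i,p}^2$ of the rational function
\begin{equation}\label{eqn:Sum}
\sum_J\frac{\prod_{i\to j}R^J_{ij}(z)}{\prod_iR^J_{ii}(z)}\cdot\prod_i\prod_{p\in J_i}z_{i,p}^{u_i}\cdot\Big(\sum_i\sum_{p\in J_i}z_{i,p}\Big)^d.
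\end{equation}

On the other hand, let a torus act on $\C^{c_i}$ with independent weights $-z_{i,p}$. Its fixed points on $Y$ are indexed by the same families $J$. At such a point, $\sS_i^\vee$ has the weights $z_{i,p}$ with $p\in J_i$, and $\Hom(\sS_i,\sQ_j)$ has Euler class $R^J_{ij}(z)$. So \eqref{eqn:Loc}, applied to $Y$, shows that \eqref{eqn:Sum} is the constant $\int_Yc_{top}(F)h^d$.
\end{proof}

\begin{cor}\label{cor:Signed}
Let $\alpha,\beta$ be even with $\la\alpha,\beta\ra=0$. Then $E$ is relatively orientable over $X(\R)$, with Euler number $\pm N(\alpha/2,\beta/2)$. Each $\alpha$-regular $V\in\Rep_\R(\alpha+\beta)$ has at least $N(\alpha/2,\beta/2)$ subrepresentations of dimension $\alpha$.
\end{cor}

\begin{proof}
Here $\eta_i=m_i=u_i=d=0$, so the first assertion follows from Proposition~\ref{prop:Halving} and Lemma~\ref{lem:Regular}(3). If $V$ is $\alpha$-regular, each zero of $s_V$ contributes $\pm1$ to the Euler number.
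\end{proof}

\section{Proof of Theorem~\ref{thm:Existence}}

We first prove a more general statement. Its hypothesis is Schofield's criterion, with the coefficients of the linear form $\la-,\beta\ra$ rounded down to even integers.

\begin{theorem}\label{thm:General}
Let $\alpha=2a$ be an even dimension vector and let $\beta$ be any dimension vector. Put
\[
\tau(a')=\sum_{i\in I}a_i'\Big\lfloor\frac12\Big(\beta_i-\sum_{i\to j}\beta_j\Big)\Big\rfloor,
\]
and suppose that $\tau(a')\ge0$ for all $a'\sub_\C a$. Then for each $V\in\Rep_\R(\alpha+\beta)$, the class $\omega^{\tau(a)}$ has non-zero restriction to $\Gr_\alpha(V)$. In particular, $\alpha\sub_\R\alpha+\beta$.
\end{theorem}

\begin{proof}
We use Notation~\ref{nota:Tau}. Note that $d=\tau(a)\ge0$, since $a\sub_\C a$.

Let $Q^+$ be obtained from $Q$ by adding a vertex $\infty$, and $u_i$ arrows $i\to\infty$ for each $i\in I$. Extend $a$ and $b$ to $Q^+$ by $a^+_\infty=0$ and $b^+_\infty=1$. The manifold and the bundle attached to $(a^+,b^+)$ are then $Y$ and $F$.

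A representation of $Q^+$ of dimension $a^+$ is the same as a representation of $Q$ of dimension $a$. By \eqref{eqn:u}, the Euler form of $Q^+$ satisfies $\la(a',0),b^+\ra=\tau(a')$. Our hypothesis is thus condition (3) of Theorem~\ref{thm:Schofield} for $Q^+$, so $a^+\sub_\C a^++b^+$. By Lemma~\ref{lem:Regular}, $F$ has a transverse algebraic section with non-empty zero locus. This locus is a smooth projective variety of dimension $d$, and its degree is $\int_Yc_{top}(F)h^d$. This number is therefore positive, and Proposition~\ref{prop:Halving} gives
\begin{equation}\label{eqn:Nonzero}
e(E')\,\omega^d\neq0\quad\text{in }H^*(\tilde X).
\end{equation}

Now let $Z=\Gr_\alpha(V)$, and suppose that $\omega^d|_Z=0$; this includes the case $Z=\emptyset$. As $Z$ is a real algebraic subset of $X(\R)$, the pair $(X(\R),Z)$ can be triangulated. Hence $Z$ is a deformation retract of an open neighborhood $U$, and $\omega^d|_U=0$. Let $\tilde Z\subset\tilde U$ be the inverse images in $\tilde X$. The section $(s_V,0)$ of $E'$ has no zero outside $\tilde Z$, so $e(E')$ restricts to zero on $\tilde X\setminus\tilde Z$. The open sets $\tilde U$ and $\tilde X\setminus\tilde Z$ cover $\tilde X$, so $e(E')\,\omega^d=0$, contradicting \eqref{eqn:Nonzero}.
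\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Existence}]
Write $\alpha=2a$ and $\beta=2b$, so that $\tau=\la-,b\ra$. Suppose that $\alpha\sub_\C\alpha+\beta$. By Corollary~\ref{cor:Saturation} we have $a\sub_\C a+b$, so the hypothesis of Theorem~\ref{thm:General} holds by Theorem~\ref{thm:Schofield}. Since $4\tau(a)=\la\alpha,\beta\ra$, the class $\omega^j$ is non-zero on $\Gr_\alpha(V)$ for $0\le4j\le\la\alpha,\beta\ra$ and for every real $V$.

Conversely, since $X$ is projective, the complex representations that have a subrepresentation of dimension $\alpha$ form a Zariski closed subset of $\Rep_\C(\alpha+\beta)$. If $\alpha\sub_\R\alpha+\beta$, this subset contains the Zariski dense set $\Rep_\R(\alpha+\beta)$, so it is the whole space.
\end{proof}

\begin{rem}
Passing to dual vector spaces reverses the arrows of $Q$ and exchanges subrepresentations with quotients. This gives a version of Theorem~\ref{thm:General} in which $\beta$ is even and $\alpha$ is arbitrary.
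\end{rem}

\section{Real subrepresentations of complex representations}

Throughout this section, $\alpha+\beta=2c$ and $\la\alpha,\beta\ra=0$. We identify $\R^{2c_i}$ with $\C^{c_i}$. For $W\in\Rep_\C(c)$, we let $W_\R\in\Rep_\R(2c)$ be the underlying real representation.

\subsection{A stratification}
For a real subspace $S$ of a complex vector space, we have the complex subspaces
\[
S':=S\cap\sqrt{-1}\,S,\qquad S'':=S+\sqrt{-1}\,S,
\]
and $S/S'$ is a real form of $S''/S'$. Conversely, a flag $S'\subset S''$ of complex subspaces and a real form of $S''/S'$ arise from a unique $S$.

\begin{defn}
The {\em type} of $S=(S_i)_i\in X(\R)$ is the triple of dimension vectors $(\mu,\kappa,\nu)$ given by
\[
\mu_i=\dim_\C S_i',\qquad \kappa_i=\dim_\C S_i''/S_i',\qquad \nu_i=c_i-\dim_\C S_i''.
\]
We let $Z_{\mu,\kappa,\nu}$ be the set of pairs $(W,S)$ such that $W\in\Rep_\C(c)$ and $S\in\Gr_\alpha(W_\R)$ has type $(\mu,\kappa,\nu)$.
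\end{defn}

Note that $\alpha=2\mu+\kappa$ and $\beta=2\nu+\kappa$, and that $\kappa=0$ if and only if all the $S_i$ are complex subspaces.

\begin{lem}\label{lem:Dimension}
$Z_{\mu,\kappa,\nu}$ is a smooth manifold of real dimension
\[
\dim_\R\Rep_\C(c)-2\la\mu,\nu\ra.
\]
\end{lem}

\begin{proof}
The real forms of $\C^{\kappa_i}$ are parametrized by $\GL_{\kappa_i}(\C)/\GL_{\kappa_i}(\R)$, of dimension $\kappa_i^2$. The subspaces $S_i$ of the given type therefore form a homogeneous space for $\GL_{c_i}(\C)$, of real dimension
\[
2(\mu_i\kappa_i+\mu_i\nu_i+\kappa_i\nu_i)+\kappa_i^2=\alpha_i\beta_i-2\mu_i\nu_i.
\]
A complex linear map $\C^{c_i}\to\C^{c_j}$ sends $S_i$ into $S_j$ if and only if it sends $S_i'$ into $S_j'$, sends $S_i''$ into $S_j''$, and the induced map $S_i''/S_i'\to S_j''/S_j'$ respects the real forms. These maps form a real subspace of codimension
\[
2\mu_i(\kappa_j+\nu_j)+2\kappa_i\nu_j+\kappa_i\kappa_j=\alpha_i\beta_j-2\mu_i\nu_j.
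\]
Thus $Z_{\mu,\kappa,\nu}$ is a vector bundle over a homogeneous space, and its dimension is $\dim_\R\Rep_\C(c)+\la\alpha,\beta\ra-2\la\mu,\nu\ra$.
\end{proof}

\begin{prop}\label{prop:Complex}
For almost all $W\in\Rep_\C(c)$, each $S\in\Gr_\alpha(W_\R)$ is a complex subrepresentation of $W$.
\end{prop}

\begin{proof}
There are finitely many types, so it suffices to show that for $\kappa\neq0$ the image of the projection $\pi:Z_{\mu,\kappa,\nu}\to\Rep_\C(c)$ has measure zero.

Suppose first that $\la\mu,\nu\ra\ge0$. The unit circle in $\C$ acts on $Z_{\mu,\kappa,\nu}$ by $\lambda\cdot(W,S)=(W,\lambda S)$, preserving the fibers of $\pi$. The vector field of this action projects to the element of $\bigoplus_i\Hom_\R(S_i,\C^{c_i}/S_i)$ induced by multiplication by $\sqrt{-1}$, which is non-zero because $\kappa\neq0$. Hence $d\pi$ has a non-zero kernel at every point. By Lemma~\ref{lem:Dimension}, the rank of $d\pi$ is then everywhere less than $\dim_\R\Rep_\C(c)$, and the image has measure zero by Sard's theorem.

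Suppose next that $\la\mu,\nu\ra<0$, and take $(W,S)\in Z_{\mu,\kappa,\nu}$. Then $S'\subset S''$ are complex subrepresentations of $W$, and $\Ext(S',W/S'')\neq0$ by \eqref{eqn:EulerForm}. This group is a quotient of $\Ext(S',W/S')$, so the complex representation $W$ is not $\mu$-regular. Such $W$ form a set of measure zero by Lemma~\ref{lem:Regular}(2).
\end{proof}

\subsection{Transversality}

\begin{prop}\label{prop:Transverse}
Suppose that $\alpha=2a$ and $\beta=2b$. For almost all $W\in\Rep_\C(c)$, each complex subrepresentation $S\subset W$ of dimension $a$ satisfies $\Ext(S_\R,(W/S)_\R)=0$.
\end{prop}

\begin{proof}
If $a\sub_\C c$ fails, then by Theorem~\ref{thm:Schofield}(2) an $a$-regular $W$ has no subrepresentation of dimension $a$, and there is nothing to prove. So assume that $a\sub_\C c$.

Take $A\in\Rep_\C(a)$ and $B\in\Rep_\C(b)$, and let $\bar A$ be given by the complex conjugate matrices. A real linear map between complex vector spaces is uniquely the sum of a linear and an antilinear map. This decomposition identifies $d_{A_\R,B_\R}$ with $d_{A,B}\oplus d_{\bar A,B}$. Since $\la a,b\ra=0$, the matrix of $d_{A,B}$ is square, and by Theorem~\ref{thm:Schofield}(2) its determinant is a non-zero polynomial in $(A,B)$. Therefore $\det d_{A,B}\cdot\det d_{\bar A,B}$ is a non-zero polynomial in the real coordinates of $(A,B)$. It follows that $\Ext(A_\R,B_\R)=0$ for almost all $(A,B)$.

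The manifold $Z_{a,0,b}$ is a vector bundle over $X_{a,b}(\C)$. After a choice of bases, its fiber over $S$ maps linearly onto $\Rep_\C(a)\times\Rep_\C(b)$, by taking the induced representations on $S$ and on the quotient. By Fubini's theorem, the pairs $(W,S)$ with $\Ext(S_\R,(W/S)_\R)\neq0$ form a closed subset of measure zero in $Z_{a,0,b}$. By Lemma~\ref{lem:Dimension}, $Z_{a,0,b}$ and $\Rep_\C(c)$ have the same dimension, so the image of this subset also has measure zero.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:Minimum}}

\begin{proof}[Proof of Theorem~\ref{thm:Minimum}]
Suppose that $\alpha$ has an odd entry. A complex subspace has even real dimension, so Proposition~\ref{prop:Complex} gives $\Gr_\alpha(W_\R)=\emptyset$ for almost all $W$. Such a $W_\R$ is $\alpha$-regular, and the minimum is $0=\bar N(\alpha,\beta)$.

Otherwise $\alpha=2a$ and $\beta=2b$. Choose an $a$-regular $W\in\Rep_\C(c)$ that satisfies the conclusions of Propositions~\ref{prop:Complex} and \ref{prop:Transverse}. Then $W_\R$ is $\alpha$-regular, and $\Gr_\alpha(W_\R)=\Gr_a(W)$ has exactly $N(a,b)$ points. By Corollary~\ref{cor:Signed}, no $\alpha$-regular real representation has fewer.
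\end{proof}

\begin{rem}
By Lemma~\ref{lem:Regular}, the minimum is attained on a neighborhood of $W_\R$ in $\Rep_\R(2c)$. So it does not change if one discards any proper Zariski closed set of representations.
\end{rem}

\section{The quadratic count}

In this section all entries of $\alpha$ and $\beta$ are positive, and $\la\alpha,\beta\ra=0$.

\subsection{Relative orientations}
A {\em relative orientation} of $E$ is an isomorphism of $\det E\otimes(\det T_X)^{-1}$ with the square of a line bundle. The Picard group of $X$ is free on the classes $\sO_i(1):=\det\sS_i^\vee\cong\det\sQ_i$, and
\[
\det\Hom(\sS_i,\sQ_j)\cong\sO_i(\beta_j)\otimes\sO_j(\alpha_i).
\]
Hence $E$ is relatively orientable, over $\Z$ or over any field, if and only if
\begin{equation}\label{eqn:Orientable}
\alpha_i+\beta_i\equiv\sum_{i\to j}\beta_j+\sum_{j\to i}\alpha_j\pmod 2\qquad\text{for all }i\in I.
\end{equation}
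A relative orientation over $\Z$ defines a topological Euler number $n_\R\in\Z$ for $E$ on $X(\R)$. Multiplying the orientation by $-1$ changes the sign of $n_\R$.

\begin{prop}\label{prop:RealEuler}
If $Q$ has no oriented cycles and \eqref{eqn:Orientable} holds, then $n_\R=\pm\bar N(\alpha,\beta)$.
\end{prop}

\begin{proof}
For even $\alpha,\beta$ this is Corollary~\ref{cor:Signed}, as $X(\R)$ is connected. It remains to show that $n_\R\neq0$ forces $\alpha$ and $\beta$ to be even.

The covering $\tilde X$ of \S\ref{subsec:Torus} is orientable. Orient it, and orient $E$ on $\tilde X$ by means of the relative orientation. Then $\int_{\tilde X}e(E)=D\cdot n_\R\neq0$. By \eqref{eqn:Loc}, there is a $T$-fixed point $S$ at which the fiber of $E$ contains no trivial subrepresentation.

At this point, $S_i$ contains a trivial line if $\alpha_i$ is odd, and $\R^{\gamma_i}/S_i$ contains a trivial line if $\beta_i$ is odd. Since $\R^{\gamma_i}$ contains at most one trivial line, we conclude:
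\begin{enumerate}
\item[i)] there is no vertex $i$ with both $\alpha_i$ and $\beta_i$ odd;
\item[ii)] there is no arrow $i\to j$ with both $\alpha_i$ and $\beta_j$ odd.
\end{enumerate}

Suppose that $\beta$ has an odd entry. As $Q$ has no oriented cycles, there is a vertex $i$ such that $\beta_i$ is odd and $\beta_j$ is even for each arrow $i\to j$. At this vertex the left-hand side of \eqref{eqn:Orientable} is odd by (i), and the right-hand side is even by (ii), a contradiction. So $\beta$ is even.

If $\alpha$ has an odd entry, choose $i$ such that $\alpha_i$ is odd and $\alpha_j$ is even for each arrow $j\to i$. Then \eqref{eqn:Orientable} again fails at $i$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:Quadratic}}
We use the following result of Bachmann-Wickelgren.

\begin{theorem}[{\cite[Theorem 5.11]{BW}}]\label{thm:BW}
Let $X$ be smooth and proper over $\Z$, and let $E$ be a relatively oriented vector bundle on $X$ whose rank is the relative dimension of $X$. Let $n_\C$ and $n_\R$ be its topological Euler numbers on $X(\C)$ and $X(\R)$. For each field $k$ of characteristic $\neq2$, the Euler number of $E_k$ in $\GW(k)$ is
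\[
\frac{n_\C+n_\R}{2}\la1\ra+\frac{n_\C-n_\R}{2}\la-1\ra.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:Quadratic}]
We have $n_\C=N(\alpha,\beta)$ by Lemma~\ref{lem:Regular}. By Proposition~\ref{prop:RealEuler}, we may choose the sign of the orientation so that $n_\R=\bar N(\alpha,\beta)$. Now apply Theorem~\ref{thm:BW}.
\end{proof}

\section{Examples}

\begin{exa}
Let $Q$ have two vertices and $t\ge2$ arrows from the first to the second. Take $\alpha=(r,n-s)$ and $\beta=(m-r,s)$, with $0<r<m$ and $0<s<n$. A real representation of dimension $(m,n)$ is a bilinear map $\R^m\times(\R^n)^\vee\to\R^t$. A subrepresentation of dimension $\alpha$ is an $r\times s$ {\em zero block}, that is, a pair of subspaces of dimensions $r$ and $s$ on whose product the map vanishes. We have
\[
\la\alpha,\beta\ra=r(m-r)+s(n-s)-trs.
\]

If $m^2+n^2\le tmn$, Reineke \cite[Proposition 3.4]{Reineke} shows that $\alpha\sub_\C(m,n)$ is equivalent to $\la\alpha,\beta\ra\ge0$. For even $m,n,r,s$ in this range, Theorem~\ref{thm:Existence} thus says that every real bilinear map has an $r\times s$ zero block if and only if
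\[
r(m-r)+s(n-s)\ge trs.
\]
The quaternions show that this fails for $r=s=1$.

Now let $m,n,r,s$ be arbitrary, subject to $\la\alpha,\beta\ra=0$. Condition \eqref{eqn:Orientable} reads $m\equiv ts$ and $n\equiv tr$ modulo $2$. If it holds, then $\la\alpha,\beta\ra\equiv r+s+trs$, so either $r$ and $s$ are even, or $r$ and $s$ are odd and $t$ is even. In both cases $m$ and $n$ are even, and Theorem~\ref{thm:Minimum} applies. So for these quivers, whenever $E$ is relatively orientable, the absolute value of the signed count is the exact minimum.

For instance, let $r=s=2$, $m=2p+2$, $n=2q+2$ and $t=p+q$. The halved problem asks for the common zeros of $p+q$ bilinear forms on $\mathbb P^p\times\mathbb P^q$. Hence the least number of real $2\times2$ zero blocks of an $\alpha$-regular bilinear map is $\binom{p+q}{p}$.
\end{exa}

\begin{exa}
Let $Q$ have a central vertex, and one arrow into it from each of $\ell$ further vertices. Take
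\[
\alpha+\beta=(n;d_1,\ldots,d_\ell),\qquad \alpha=(r;j_1,\ldots,j_\ell),
\]
with $d_p\le n$ for all $p$, and suppose that
\[
\sum_pj_p(n-r-d_p+j_p)=r(n-r).
\]
This equation says that $\la\alpha,\beta\ra=0$. A general representation is a configuration of subspaces $K_p\subset\R^n$ of dimensions $d_p$. Its subrepresentations of dimension $\alpha$ are finite in number, so they correspond bijectively to the $r$-planes $S$ with $\dim(S\cap K_p)\ge j_p$ for all $p$.

Suppose that $n$ and all the $d_p$ are even. If one of $r,j_1,\ldots,j_\ell$ is odd, then Theorem~\ref{thm:Minimum} provides a non-empty open set of real configurations for which none of the complex solutions is real.
\end{exa}

\end{document}
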